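\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MK}{\mathbb{M}_K}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medbreak}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}{Definition}[section]

\begin{document}
\title{Almost Isotropy and the Law of Sines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
The Friedmann model rests on the principle that an isotropic space has constant
curvature. Sormani proved that this principle is stable: an almost isotropic
Riemannian manifold is Gromov-Hausdorff close to a union of space forms meeting
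at isolated points, and to a single space form when its Ricci curvature is
bounded below. We give a short and elementary proof. The metric of the limit
space is computed directly from a law of sines, so that neither a classification
of homogeneous spaces nor a volume convergence theorem is needed.

\section{Introduction}

Space in a Friedmann universe is a space form, that is, a complete Riemannian
manifold of constant sectional curvature. The usual reason given is that the sky
looks alike in all directions, so that Schur's Lemma applies. Gravitational
lensing makes the premise only approximately true, and the examples of Gribkov
and Currier discussed in \cite{So} show that the lemma, as a statement about
curvature tensors, does not survive approximation. Sormani \cite{So} found a
version, phrased in terms of distances, which does. Our purpose is to give a
simpler proof of her theorem.

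We first recall her definitions. Manifolds are complete and connected, of
dimension $n\ge2$. The distance between two points is written $d(x,y)$ or $|xy|$.
The simply connected $n$ dimensional space form of curvature $K$ is $\MK$, and
$F_K(\theta,s,t)$ is the distance between the far ends of two geodesics in $\MK$
of lengths $s,t$ which leave a point at angle $\theta$.

\begin{defn}\label{almiso}{\em
Let $W\subset M$. A point $q$ outside the $\epsilon$ neighborhood
$T_\epsilon(W)$ will be called an {\em observer}. Let $T_q$ be the set of
tangent vectors $V$ at $q$ with $|V|<R$ and $\exp_q([0,1]V)\cap W=\emptyset$.
Then $M$ is {\em locally $(\epsilon,R)$-almost isotropic off $W$} if each
observer has a function $F_q:[0,\pi]\times[0,R)^2\to[0,2R)$ such that
\[
\text{(a) $F_q$ is nondecreasing in $\theta$,}\quad
\text{(b) $F_q(\pi,t,t)\ge t$,}\quad
\text{(c) $F_q(0,0,R)=R$,}
\]
and, for all unit vectors $v,w$ with $sv,tw\in T_q$,
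\begin{equation}\label{Fq}
\big|\,d(\exp_q(sv),\exp_q(tw))-F_q(\angle(v,w),s,t)\,\big|<\epsilon .
\end{equation}}
\end{defn}

We read (c) as a limit; allowing the value $R$ throughout would do equally well.
The inequalities in (a) and (b) are strict in \cite{So}, which we do not need.
Weak lensing is the error in (\ref{Fq}). Strong lensing is confined to $W$, which
is to obscure little of the sky.

\begin{defn}\label{unseen}{\em
The set $W$ is {\em $(\epsilon,R)$-almost unseen} if for each observer $q$ there
are finitely many caps $B_{w_j}(\epsilon_j)$ in the unit sphere $S^{n-1}$ at $q$,
with $\epsilon_j<\epsilon$ and with the $B_{w_j}(3\epsilon_j)$ disjoint, such
that $tv\in T_q$ for all $t<R$ and all directions $v$ outside the caps. We call
these directions {\em clear}.}
\end{defn}

Call $(M,W)$ {\em $\epsilon$-admissible} if it satisfies both definitions and
\begin{equation}\label{Wballs}
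W\subset\bigcup_j B_{q_j}(\epsilon),\qquad
\text{the balls $B_{q_j}(\bar R)$ being disjoint.}
\end{equation}

\begin{theorem}[Sormani]\label{RicciThm}
For all $n\ge2$, $H\in\RR$ and $R,\bar R,D,\delta>0$ there is an $\epsilon>0$
with the following property. Let $(M^n,W)$ be $\epsilon$-admissible, with
$Ricci\ge(n-1)H$ and with at least one observer, and let $p\in M$. Then there is
a pointed $n$ dimensional space form $(Y,y)$, of curvature $K\ge H$ and
injectivity radius greater than $R$, such that
\[
d_{GH}(B_p(D),B_y(D))<\delta
\]
and $\sup|F_q-F_K|<\delta$ for every observer $q\in B_p(D)$.
\end{theorem}

Without the Ricci bound, thin necks may connect several universes. The curvature
hypothesis is then replaced by a packing hypothesis, and the conclusion allows
junctions.

\begin{defn}{\em
Given $f:(0,R)\times(0,\infty)\to\NN$, a manifold has the {\em $f$ ball packing
property} if no ball of radius $t$ contains more than $f(s,t)$ disjoint balls of
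radius $s$.}
\end{defn}

\begin{defn}\label{joined}{\em
Let $W_Y$ be a closed discrete subset of a proper geodesic space $Y$. We say $Y$
{\em consists of space forms joined at $W_Y$} if for each component $Y'$ of
$Y\setminus W_Y$ there are an $n$ dimensional space form $N$, of injectivity
radius greater than $R$, and a map $\iota$ of $N$ onto the closure $Cl(Y')$ which
preserves all distances up to $2R$ and is one-to-one over $Y'$.}
\end{defn}

Thus $N$ is the completion of $Y'$ in its own length metric.

\begin{theorem}[Sormani]\label{MainThm}
For all $n\ge2$, $R,\bar R,D,\delta>0$ and $f$ there is an $\epsilon>0$ with the
following property. Let $(M^n,W)$ be $\epsilon$-admissible with the $f$ ball
packing property, and let $p\in M$. Then
\begin{equation}\label{GH1}
d_{GH}(B_p(D),B_y(D))<\delta
\end{equation}
for a pointed space $(Y,y)$ consisting of space forms joined at a set $W_Y$ whose
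points are at least $2\bar R$ apart.

Furthermore there is a $D'\in[D,D+\delta)$, equal to $D$ unless a point of $W_Y$
is at distance exactly $D$ from $y$, such that the observers in $B_p(D')$ are
partitioned into regions $M'$, one for each component $Y'$ meeting $B_y(D')$,
with
\begin{gather}
d_{GH}\big(B_p(D')\cap Cl(M'),\,B_y(D')\cap Cl(Y')\big)<\delta,\label{GH2}\\
\sup|F_q-F_K|<\delta\qquad\text{for all }q\in M',\label{Fclose}
\end{gather}
where $K$ is the curvature of $Y'$. Every connected set of observers in $B_p(D')$
lies in one region, and every region lies in one component of $M\setminus W$.
\end{theorem}

Cosmologically, all the observers in a region may use the same law of cosines:
the single function $F_K$ satisfies Definition~\ref{almiso} on $M'$ with error
$\epsilon+\delta$. (For strict inequalities in (a) and (b), use
$(1-\eta\theta)F_K+2R\eta\theta$ with $\eta$ small.)

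\begin{remark}{\em
These are Theorems 1.1 and 1.2 of \cite{So}; the first is printed there with
$H>0$. In three places the printed wording cannot be taken literally, and we have
made it precise.

(i) The assumptions that $n\ge2$ and that there is an observer are tacit in
\cite{So}. When $n=1$, (\ref{Fq}) says nothing about angles in $(0,\pi)$. A tiny
sphere with $W=M$ satisfies all the other hypotheses of Theorem~\ref{RicciThm}.

(ii) In \cite{So} the set $Cl(Y')$ is itself called a space form. But the
discussion there includes a space form with two points identified, for which
$Cl(Y')$ is not a manifold. Definition~\ref{joined} allows for this.

(iii) In \cite{So}, $M'$ is a ``connected region'' of $M\setminus W$. This cannot
always mean a component. If $W$ is an open neck between spheres of different
radii, delete from $W$ an arc which runs through the neck and contains no
geodesic segment. No hypothesis is affected, but $M\setminus W$ becomes connected
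and no single $K$ satisfies (\ref{Fclose}). So the regions have to be
constructed. We introduce $D'$ because $B_y(D)\cap Cl(Y')$ can jump when the
boundary of the ball crosses a junction.}
\end{remark}

As in \cite{So}, we let $\epsilon\to0$ and prove a rigidity theorem for the
limit. The exponential maps converge to maps of the following kind, which are
essentially those of Sormani's locally isotropic exponential length spaces.

\begin{defn}\label{chart}{\em
An {\em isotropic chart} at $x\in Y$ is a continuous map $e$ from the closed ball
$\bar B_0(R)\subset\RR^n$ to $Y$, with $e(0)=x$, such that
\begin{equation}\label{iso}
d(e(sv),e(tw))=F(\angle(v,w),s,t)\qquad (v,w\in S^{n-1},\ s,t\in[0,R])
\end{equation}
for a function $F$ which is nondecreasing in $\theta$ and satisfies
$F(0,s,t)=|s-t|$ and $F(\pi,t,t)\ge t$. The shortest paths $t\mapsto e(tv)$ are
its {\em rays}.}
\end{defn}

\begin{theorem}\label{Rigid}
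Let $W_Y$ be a closed discrete subset of a proper geodesic space $Y$, and put
$r_x=\min\{R,d(x,W_Y)\}$. Suppose that every $x\notin W_Y$ has an isotropic chart
$e_x$ whose image contains $B_x(r_x)$. Then $Y$ consists of space forms joined at
$W_Y$. Every isotropic chart, even one at a point of $W_Y$, has its image in some
$Cl(Y')$, and its function is $F_K$ for the curvature $K$ of $Y'$.
\end{theorem}

Most of the work in \cite{So} goes into this step. Sections 6--12 there extend
the exponential maps, develop a theory of conjugate points, determine the
topology of the universal cover and construct its global isometries, in order to
apply Birkhoff's characterization of the model spaces \cite{Birk}. A further
argument then identifies the angles. We know of no later proof. The closest other
results are Busemann's characterizations of constant curvature among $G$-spaces
\cite{Bu}, the classification of three point homogeneous spaces, which is deduced
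in \cite{NP} from a theorem of Freudenthal, and the smoothness of locally
homogeneous $C^0$ Riemannian manifolds \cite{LN}, which rests on the structure
theory of locally compact groups. We use none of these. Instead we solve for $F$
in a small ball.

Here is a survey of the contents, with the origins of the ideas.
Sections~\ref{limits} and~\ref{charts} construct the limit and its charts
[Lemma~\ref{limchart}]. They condense Sections 2--5 of \cite{So}, where the
Arzela-Ascoli argument is adapted from \cite{GrPet}. In Section~\ref{segments} we
show that short segments are unique and that $F$ does not depend on the center.
The midpoint symmetry and the strict monotonicity argument in
Lemma~\ref{congruence} also come from \cite{So}.

Sections~\ref{small} and~\ref{sines} are the heart of the proof. An average over
the sphere of directions shows that small triangles are nearly Euclidean
[Lemma~\ref{euclid}]. This gives the law of sines in Bolyai's absolute form
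[Lemma~\ref{sinelaw}], and then d'Alembert's functional equation for the
circumference of a circle [Theorem~\ref{local}]. Reaching the trigonometric
formulas through infinitesimal triangles and this equation is a classical plan in
axiomatic geometry; see \cite{Bon} and \cite{Cool}. The point here is that
isotropy alone is enough to carry it out quickly.

In Section~\ref{develop} the developing map of Killing and Hopf completes the
proof of Theorem~\ref{Rigid}, and Section~\ref{regions} completes that of
Theorem~\ref{MainThm}. In Section~\ref{ricci} we prove Theorem~\ref{RicciThm}.
Like \cite{So} we compare volumes, but Colding's theorem \cite{Co} is replaced by
the argument behind Besicovitch's inequality \cite{Bes}; compare Ivanov's work on
the semicontinuity of volume \cite{Iv}. Only textbook results are quoted in the
proofs.

\section{Limits}\label{limits}

In this section we reduce Theorem~\ref{MainThm} to a statement about one
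sequence. Fix $n,R,\bar R,f$. Let $(M_i,W_i)$ be $\epsilon_i$-admissible with the
$f$ ball packing property, where $\epsilon_i\to0$, and let $p_i\in M_i$.

By Gromov's Compactness Theorem \cite[\S8.1]{BBI}, a subsequence of $(M_i,p_i)$
converges to a proper geodesic space $(Y,y)$. We realize the convergence by a
metric on the disjoint union $Z$ of $Y$ and the $M_i$. Thus $p_i\to y$, every
point of $Y$ is a limit of points $x_i\in M_i$, and every bounded sequence of
such points subconverges to a point of $Y$. As the spaces are geodesic,
$B_{p_i}(D)\to B_y(D)$ in the Hausdorff distance for every $D$.

Along a further subsequence, the sets of centers in (\ref{Wballs}) converge to a
set $W_Y\subset Y$, possibly empty. Its points are at least $2\bar R$ apart, and
\begin{equation}\label{away}
\liminf d(x_i,W_i)\ge d(x,W_Y)\qquad\text{whenever }x_i\to x .
\end{equation}
In particular, if $x\notin W_Y$ then the $x_i$ are eventually observers.

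\begin{theorem}\label{SeqThm}
Given $D,\delta>0$, the conclusions of Theorem~\ref{MainThm} hold for
$(M_i,p_i)$, with this $Y$ and $W_Y$, for all large $i$.
\end{theorem}

This implies Theorem~\ref{MainThm}, since otherwise we could take the $M_i$ to be
counterexamples.

\section{Almost Isotropy and Isotropic Charts}\label{charts}

In this section we check that $Y$ satisfies the hypothesis of
Theorem~\ref{Rigid}. Tangent spaces are identified isometrically with $\RR^n$,
and $S^{n-1}$ has total measure $1$.

\begin{lemma}\label{clear}
If $\epsilon\le\pi/6$, the clear directions of an observer are $2\epsilon$-dense
and have measure at least $2/3$. Every $\theta\in[0,\pi]$ is the angle between
two of them.
\end{lemma}

\Pf
The directions at angle $2\epsilon_j$ from $w_j$ are clear, which gives the
density. Each cap has at most a third of the measure of the tripled cap, and the
tripled caps are disjoint. Finally, a random pair of directions at angle $\theta$
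fails to be a clear pair with probability at most $2/3$.
\qed

\begin{lemma}\label{limchart}
Let $q_i\in M_i$ be observers converging to $x\in Y$. Along a subsequence there
is an isotropic chart $e$ at $x$, with function $F$, such that $F_{q_i}\to F$
uniformly and
\begin{equation}\label{expconv}
\sup\{d(\exp_{q_i}V,e(V)):V\in T_{q_i}\}\to0 .
\end{equation}
The image of $e$ contains $B_x(r_x)$.
\end{lemma}

\Pf
First, $F_{q_i}(\theta_i,t_i,t_i)\to0$ whenever $\theta_i\to0$. Suppose instead
that it exceeds $3h$ infinitely often, where $0<h<R$. For large $i$ there are
more than $f(h,2R)$ clear directions $v$ with mutual angles above $\theta_i$. By
(a) and (\ref{Fq}) the balls of radius $h$ about the points $\exp_{q_i}(t_iv)$
are disjoint, contrary to the packing property.

If $sv,tw\in T_{q_i}$ and $s\le t$, then
\[
d(\exp_{q_i}(sv),\exp_{q_i}(tw))\le
t-s+\min\{2s,\ F_{q_i}(\angle(v,w),s,s)+\epsilon_i\}.
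\]
So $d(\exp_{q_i}V_i,\exp_{q_i}V_i')\to0$ whenever $V_i,V_i'\in T_{q_i}$ and
$|V_i-V_i'|\to0$. The sets $T_{q_i}$ become dense in $\bar B_0(R)$. For each $V$
in a countable dense set choose $V_i\in T_{q_i}$ tending to $V$, and pass to a
diagonal subsequence along which all the $\exp_{q_i}V_i$ converge. The limits
extend to a continuous map $e$ satisfying (\ref{expconv}).

If $v_i\to v$ and $w_i\to w$ are clear, $s_i\to s$ and $t_i\to t$, then
\begin{equation}\label{Fconv}
F_{q_i}(\angle(v_i,w_i),s_i,t_i)\to d(e(sv),e(tw)).
\end{equation}
By (a) it follows that $d(e(sv),e(tw))\le d(e(sv'),e(tw'))$ when
$\angle(v,w)<\angle(v',w')$, and by continuity also when the angles are equal.
This gives (\ref{iso}) with $F$ continuous and nondecreasing in $\theta$. Since
every angle is realized by a clear pair, (\ref{Fconv}) and compactness show that
$F_{q_i}\to F$ uniformly. So (b) gives $F(\pi,t,t)\ge t$. By (c) and (\ref{Fq}),
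$d(q_i,\exp_{q_i}(Rv))\ge R-\epsilon_i$ for clear $v$. Hence the $1$-Lipschitz
curves $e(tv)$ reach distance $R$ from $x$, and $F(0,s,t)=|s-t|$.

If $r<r_x$, then $\bar B_0(r)\subset T_{q_i}$ for large $i$ by (\ref{away}).
Since $\exp_{q_i}$ maps this ball onto $\bar B_{q_i}(r)$, the image of $e$
contains $B_x(r)$.
\qed

\section{Segments and Angles}\label{segments}

From here to the end of Section~\ref{develop}, $Y$ is any space as in
Theorem~\ref{Rigid}. We put $U=Y\setminus W_Y$ and write $F_x$ for the function
of $e_x$.

In any isotropic chart, the triangle inequality for coplanar directions and
monotonicity give
\begin{equation}\label{tri}
F(\min\{\alpha+\beta,\pi\},s,t)\le F(\alpha,s,r)+F(\beta,r,t).
\end{equation}
So $F(\cdot,t,t)$ is subadditive. As $F(\pi,t,t)\ge t$, we get $F(\theta,t,t)>0$
for $\theta,t>0$. Hence $e$ is injective, and so a homeomorphism onto its image.
Each $g\in O(n)$ acts on the image by the isometry $e(V)\mapsto e(gV)$. The next
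lemma is a converse.

\begin{lemma}\label{angles}
Let $e,e'$ be isotropic charts and $0<s\le R$. Every isometry of $e(sS^{n-1})$
onto $e'(sS^{n-1})$ has the form $e(sv)\mapsto e'(sgv)$ with $g\in O(n)$.
\end{lemma}

\Pf
Let $\theta_h>0$ be the largest angle with $F(\theta_h,s,s)\le h$. It tends to
$0$ with $h$. The least number of steps of length at most $h$ leading from
$e(sv)$ to $e(sw)$ within $e(sS^{n-1})$ is $\lceil\angle(v,w)/\theta_h\rceil$.
Its ratio to the largest such number, $\lceil\pi/\theta_h\rceil$, tends to
$\angle(v,w)/\pi$. So an isometry preserves the angles between directions.
\qed

Until the end of Section~\ref{sines} we work near a fixed point of $U$. All
points lie in a small neighborhood of it and all lengths are small, so that the
charts $e_x$ cover every ball we use. The neighborhood and the bound on lengths
will be decreased finitely many times.

\begin{lemma}\label{unique}
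Nearby points are joined by only one shortest path.
\end{lemma}

\Pf
Fix a small $s>0$, a point $y$ and $0<\ell<s/2$. The rotations about $y$ are
transitive on the sphere of radius $\ell$, so it suffices to find {\em one} point
$z$ on this sphere which is joined to $y$ by only one shortest path.

Choose $x$ with $|xy|=s$, write $y=e_x(sv)$ and put $t=s+\ell$. Let $\theta$ be
the largest angle with $F_x(\theta,s,t)\le\ell$. Then $\theta<\pi$, because
$F_x(\pi,s,t)\ge F_x(\pi,s,s)-\ell>\ell$. Take $z=e_x(tw)$ with
$\angle(v,w)=\theta$, so that $|yz|=\ell$.

Suppose $m_1,m_2$ both satisfy $|ym_j|=h$ and $|m_jz|=\ell-h$. The triangle
inequality forces $m_j=e_x((s+h)u_j)$ with $u_j\in S^{n-1}$. Put
$\alpha_j=\angle(v,u_j)$ and $\beta_j=\angle(u_j,w)$. By (\ref{tri}),
$F_x(\min\{\alpha_j+\beta_k,\pi\},s,t)\le h+(\ell-h)$, so
\[
\alpha_j+\beta_k\le\theta\le\alpha_j+\beta_j\qquad\text{for all }j,k .
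\]
Hence $\beta_1=\beta_2$ and $\alpha_1=\alpha_2=\theta-\beta_1$. So $u_1$ and
$u_2$ are the same point of the shortest arc from $v$ to $w$, and $m_1=m_2$.
\qed

Thus the segments leaving $x$ are the initial parts of the rays of $e_x$, and
each has a unique prolongation. For $y=e_x(sv)$ and $z=e_x(tw)$ different from
$x$ we define $\angle yxz=\angle(v,w)$. Prolonging $[y,x]$, we find exactly one
$z$ with $|xz|=t$ and $|yz|=s+t$, and by monotonicity it is $e_x(-tv)$. So $x$
lies between $y$ and $z$ if and only if $\angle yxz=\pi$. Three distinct points
are therefore {\em collinear}, meaning that they lie on a segment, if and only if
any one of their angles is $0$ or $\pi$.

\begin{lemma}\label{congruence}
For small $s,t>0$ the function $F(\theta,s,t)=F_x(\theta,s,t)$ is independent of
$x$ and strictly increasing in $\theta$. Consequently $\angle yxz$ depends
continuously on the three points, provided $y,z\ne x$.
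\end{lemma}

\Pf
If $m$ is the midpoint of $[x,x']$, the isometry $e_m(V)\mapsto e_m(-V)$ carries
a ball about $x$ onto a ball about $x'$. It takes rays to rays, and it preserves
the angles between them by Lemma~\ref{angles}. So $F_x=F_{x'}$.

Suppose $F(\cdot,s,t)$ is constant near some $\theta\in(0,\pi)$. Take $y=e_x(sv)$
and $z=e_x(tw)$ with $\angle yxz=\theta$, and let $z'=e_x(t'w')$ lie on $[z,y]$
at a small distance $h$ from $z$. Then $d(y,e_x(tw'))=|yz|=|yz'|+h$, so
$|t-t'|\ge h=|zz'|$. Thus $x,z,z'$ are collinear, and hence so are $x,z,y$. This
contradicts $\theta\in(0,\pi)$. The last claim follows by solving
$F(\theta,|xy|,|xz|)=|yz|$ for $\theta$.
\qed

\begin{lemma}\label{add}
If $x,y,z$ are not collinear and $m\in[y,z]$, then
$\angle yxm+\angle mxz=\angle yxz$.
\end{lemma}

\Pf
Let $v,w$ be the directions of $y,z$ at $x$. The orthogonal reflection in their
span fixes $y$ and $z$, so it fixes $[y,z]$ pointwise. The direction of $m$
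therefore moves continuously from $v$ to $w$ along their great circle. For
$m\ne y,z$ it is never $\pm v$ or $\pm w$, since $x,y,z$ are not collinear. So it
stays on the shorter arc.
\qed

\section{Small Triangles}\label{small}

In this section we prove that $U$ is Euclidean to first order. Put
\[
Q(\alpha,r,h)=\frac{r-F(\alpha,r,h)}{h}\in[-1,1].
\]
This is nonincreasing in $\alpha$. It is nondecreasing in $r$, because $F$ is
$1$-Lipschitz in $r$.

Let $x_k\ne z_k$ both tend to $x$. Prolong $[x_k,z_k]$ to a segment $[x_k,y_k]$
of fixed length $\ell$. Along a subsequence $y_k\to e_x(\ell\xi)$, and we call
$\xi$ the {\em limit direction}. Let $p\ne x$ lie in the direction $u$ from $x$,
and put $\beta=\angle(u,\xi)$ and $h_k=|x_kz_k|$. Measuring angles by means of
$y_k$ and using their continuity, we get
\begin{equation}\label{twoangles}
\angle px_kz_k\to\beta,\qquad \angle pz_kx_k\to\pi-\beta .
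\end{equation}
The slope $\sigma_k=(|px_k|-|pz_k|)/h_k$ can be computed from either end:
\begin{equation}\label{slope}
\sigma_k=Q(\angle px_kz_k,|px_k|,h_k)=-Q(\angle pz_kx_k,|pz_k|,h_k).
\end{equation}

\begin{lemma}\label{slopes}
Fix a small $r>0$. There is a nonincreasing, nonconstant function
$c:(0,\pi)\to[-1,1]$ such that $\sigma_k\to c(\beta)$ whenever $|px|\le r$ and
$\beta\in(0,\pi)$ is a point of continuity of $c$.
\end{lemma}

\Pf
Call $\alpha\in(0,\pi)$ {\em good} if we can choose a small $r_\alpha>r$ and a
number $c(\alpha)$ so that
\[
Q(\alpha,r_\alpha,h)\to c(\alpha),\qquad
Q(\pi-\alpha,r_\alpha,h)\to-c(\alpha)\qquad\text{as }h\to0 .
\]
Good angles are dense. Indeed, let a segment $\gamma$ start at distance $2r$ from
a point $o$, making any prescribed angle in $(0,\pi)$ with the direction of $o$.
The Lipschitz function $d(o,\gamma(t))$ is differentiable at arbitrarily small
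$t>0$. At such a time the angle is good, and it is close to the prescribed one.

Let $\alpha<\beta<\alpha'$ with $\alpha,\alpha'$ good. By (\ref{twoangles}),
(\ref{slope}) and the monotonicity of $Q$,
\[
-Q(\pi-\alpha',r_{\alpha'},h_k)\le\sigma_k\le Q(\alpha,r_\alpha,h_k)
\]
for large $k$. So $c(\alpha')\le\liminf\sigma_k\le\limsup\sigma_k\le c(\alpha)$.
Every $\beta$ occurs for some sequence, so $c$ is nonincreasing on the good
angles. Any nonincreasing extension has the required convergence property.

If $c$ were a constant $c_0$, then for every $\theta\in(0,\pi)$ the Lipschitz
function $h\mapsto F(\theta,r/2,h)$ would have right derivative $-c_0$ on
$[0,r/2)$. It would not depend on $\theta$, contrary to Lemma~\ref{congruence}.
\qed

\begin{lemma}\label{euclid}
As $s,t\to0$ we have $F(\theta,s,t)=F_0(\theta,s,t)+o(s+t)$ uniformly in
$\theta$, where $F_0(\theta,s,t)^2=s^2+t^2-2st\cos\theta$.
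\end{lemma}

\Pf
Take distinct nonzero vectors $sv,tw$ and numbers $\tau_k\downarrow0$. Put
$x_k=e_x(\tau_ksv)$ and $z_k=e_x(\tau_ktw)$. Along a subsequence these pairs have
a limit direction $\xi$, and $|x_kz_k|/\tau_k\to\lambda$. With $p=e_x(ru)$,
divide the identity
\[
|px_k|-|pz_k|=(|px|-|pz_k|)-(|px|-|px_k|)
\]
by $\tau_k$ and apply Lemma~\ref{slopes} three times. As $c$ has only countably
many discontinuities, we get for almost every $u\in S^{n-1}$
\begin{equation}\label{linear}
\lambda\,c(\angle(u,\xi))=t\,c(\angle(u,w))-s\,c(\angle(u,v)).
\end{equation}
By symmetry $\int c(\angle(u,\zeta))\,u\,du=\kappa\zeta$ for all unit vectors
$\zeta$. Writing $\beta=\angle(u,\zeta)$, we have
\[
\kappa=\tfrac12\int\big(c(\beta)-c(\pi-\beta)\big)\cos\beta\,du>0,
\]
because $c$ is nonincreasing and not constant. So multiplying (\ref{linear}) by
$u$ and integrating gives $\lambda\xi=tw-sv$. Hence $\lambda=|tw-sv|$.

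Thus $F(\theta,\tau s,\tau t)/\tau\to F_0(\theta,s,t)$ pointwise as $\tau\to0$,
the excluded cases being trivial. These functions are monotone in $\theta$ and
$1$-Lipschitz in $s$ and $t$, and the limit is continuous. So the convergence is
uniform on $[0,\pi]\times[0,1]^2$.
\qed

The first variation formula now follows in the standard way (compare
\cite[\S4.5]{BBI}).

\begin{lemma}\label{firstvar}
If distinct points $x',z'$ tend to $x\ne p$, then
\[
|px'|-|pz'|=|x'z'|\,\big(\cos\angle px'z'+o(1)\big).
\]
\end{lemma}

\Pf
It suffices to treat a sequence with a limit direction. For fixed $L$ and large
$k$, (\ref{slope}) gives $\sigma_k\ge Q(\angle px_kz_k,Lh_k,h_k)$. The right side
tends to $L-F_0(\beta,L,1)$, which tends to $\cos\beta$ as $L\to\infty$. So
$\liminf\sigma_k\ge\cos\beta$. From the other end,
$\liminf(-\sigma_k)\ge\cos(\pi-\beta)$.
\qed

\section{The Law of Sines}\label{sines}

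In this section we compute the metric of $U$ in polar coordinates. Subadditivity
gives $F(\theta,b,b)\le\lceil\theta/\phi\rceil F(\phi,b,b)$, so for $b>0$ the
limit
\[
J(b)=\lim_{\phi\to0}\frac{F(\phi,b,b)}{\phi}
=\sup_{\theta>0}\frac{F(\theta,b,b)}{\theta}\in(0,\infty]
\]
exists. The circumference of a circle of radius $b$ is $2\pi J(b)$.

Fix $z=e_x(bw)\ne x$ and let $z''=e_x(b'w')$ tend to $z$. Put $z'=e_x(bw')$ and
$\phi=\angle(w,w')$, so that $|zz'|=F(\phi,b,b)$ and $|z'z''|=|b-b'|$. We claim
that
\begin{equation}\label{pyth}
|zz''|^2=(1+o(1))\,\big((b-b')^2+F(\phi,b,b)^2\big).
\end{equation}
This is trivial if $z'$ equals $z$ or $z''$. Otherwise $\angle xz'z\to\pi/2$ by
Lemma~\ref{firstvar}, since $|xz'|=|xz|$. As $x,z',z''$ are collinear,
$\angle zz'z''\to\pi/2$ as well, and Lemma~\ref{euclid} gives (\ref{pyth}).

\begin{lemma}\label{sinelaw}
The function $J$ is finite and continuous, and $J(h)/h\to1$ as $h\to0$. If
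$x,y,z$ are not collinear, then
\begin{equation}\label{sine}
J(|xz|)\sin\angle xzy=J(|xy|)\sin\angle xyz .
\end{equation}
\end{lemma}

\Pf
Write $y=e_x(av)$, $z=e_x(bw)$, $\theta=\angle yxz$ and $\beta=\angle xzy$. Let
$z''$ be the point of $[z,y]$ at distance $h$ from $z$, with $b',z',\phi$ as
above. The angle $\phi$ is continuous in $h$ and vanishes only at $h=0$. As
$h\to0$,
\begin{align*}
b-b'&=h\cos\beta+o(h)
 &&\text{by Lemma~\ref{firstvar} with }p=x,\\
F(\phi,b,b)&=h\sin\beta+o(h)
 &&\text{by (\ref{pyth})},\\
|yz'|-|yz''|&=(b-b')\cos\beta+o(h)
 &&\text{by Lemma~\ref{firstvar} with }p=y .
\end{align*}
In the last line we used $\angle yz'x\to\beta$. Now $|yz''|=|yz|-h$, and
$|yz'|=F(\theta-\phi,a,b)$ by Lemma~\ref{add}. Therefore
\[
F(\theta,a,b)-F(\theta-\phi,a,b)=h\sin^2\beta+o(h)
=F(\phi,b,b)\,(\sin\beta+o(1)).
\]
So the left derivative of $F(\cdot,a,b)$ at any $\theta\in(0,\pi)$ is
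$J(b)\sin\beta$. A monotone function has a finite derivative somewhere, so $J(b)$
is finite. Since $F(\theta,a,b)=F(\theta,b,a)$, we may exchange $y$ and $z$, and
this gives (\ref{sine}).

Varying $b$ in (\ref{sine}) with $a$ and $\theta$ fixed shows that $J$ is
continuous. Finally, (\ref{sine}) for the triangle $z''xz$ reads
$J(h)\sin\beta=J(b')\sin\phi$. The right side is asymptotic to $F(\phi,b,b)$, and
so to $h\sin\beta$.
\qed

Let $\sn_K$ be the solution of $\sn_K''=-K\sn_K$ with $\sn_K(0)=0$ and
$\sn_K'(0)=1$.

\begin{theorem}\label{local}
For each $x\in U$ there is a $K$ such that, for $a\in\MK$, the map
$e_x\circ\exp_a^{-1}$ is an isometry of a small ball about $a$ onto a ball about
$x$.
\end{theorem}

\Pf
Let $0<s<t$ and $|xm|=t$. Let $[y,z]$ be a segment of length $2s$ with midpoint
$m$ and with $\angle xmy=\eta\in(0,\pi)$. By (\ref{sine}),
\begin{gather*}
\sin\angle yxm=\frac{J(s)\sin\eta}{J(|xy|)},\qquad
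\sin\angle mxz=\frac{J(s)\sin\eta}{J(|xz|)},\\
\sin\angle yxz=\frac{J(2s)\sin\angle xzy}{J(|xy|)}
=\frac{J(2s)J(t)\sin\eta}{J(|xy|)\,J(|xz|)} .
\end{gather*}
The third angle is the sum of the first two. As $\eta\to0$ all three tend to $0$,
while $|xy|\to t-s$ and $|xz|\to t+s$. Dividing by $\sin\eta$, we obtain
\begin{equation}\label{dalembert}
J(t+s)+J(t-s)=\frac{J(2s)}{J(s)}\,J(t).
\end{equation}
Integrating against a bump function of $s$ turns the left side into a
convolution, so $J$ is smooth. Then (\ref{dalembert}) shows that
\[
\frac{J''(t)}{J(t)}=\lim_{s\to0}\frac1{s^2}\Big(\frac{J(2s)}{J(s)}-2\Big)
\]
is a constant $-K$. Since $J(h)/h\to1$, we have $J=\sn_K$.

Now (\ref{pyth}) says that $|zz''|^2$ is asymptotic to
$(b-b')^2+\sn_K(b)^2\phi^2$, as it is in $\MK$. So at each point the
homeomorphism $e_x\circ\exp_a^{-1}$ changes the distances to nearby points by
factors tending to $1$; at $a$ the factor is exactly $1$. Such a map preserves
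the lengths of curves. Both spaces are geodesic, so it is an isometry on a
smaller ball.
\qed

\section{Developing Maps}\label{develop}

In this section we prove Theorem~\ref{Rigid}, and lengths are no longer assumed
small. By Theorem~\ref{local}, $U$ is a Riemannian $n$-manifold with constant
curvature on each component, and its distance agrees locally with that of $Y$.

Call a map from an open subset of $\MK$ to $Y$ a {\em local isometry} if it
preserves distances near each point. The preimage of $W_Y$ is then closed and
discrete, and elsewhere the map is an open Riemannian local isometry. As $n\ge2$,
a closed discrete set does not disconnect a domain. So two local isometries on a
connected open set which agree near one point agree everywhere.

\begin{lemma}\label{devmap}
If $x\in U$ has curvature $K$, then $R<\diam\MK$, and $x$ is in the image of a
local isometry $\Phi:\MK\to Y$. For each $b\in\MK$ the map $\Phi\circ\exp_b$ on
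$\bar B_0(R)$ is an isotropic chart. If $\Phi(b)\in U$, it is $e_{\Phi(b)}$ up to
an element of $O(n)$.
\end{lemma}

\Pf
Since $e_x$ is injective, only finitely many of its rays meet $W_Y$. The others
are geodesics of $U$. On the cone which they fill, $e_x$ is therefore the
Riemannian exponential map, and it pulls the metric back to
$dt^2+\sn_K(t)^2g_{S^{n-1}}$. Injectivity forces $\sn_K\ne0$ on $(0,R]$, so
$R<\diam\MK$. Thus $e_x\circ\exp_a^{-1}$ preserves distances near each point of
$B_a(R)$ which lies in this cone. By (\ref{iso}) that property is invariant under
rotations about $a$. So $e_x\circ\exp_a^{-1}$ is a local isometry on all of
$B_a(R)$.

Any germ of a local isometry at a point $b$ with image $z\in U$ is that of
$e_z\circ\exp_b^{-1}$, up to $O(n)$, so it extends to $B_b(R)$. Moving the base
point slightly, we see that every germ extends to the ball of radius $R/2$. Germs
can thus be continued along all paths. Since $\MK$ is simply connected, the
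monodromy theorem gives $\Phi$. The claim about $\Phi\circ\exp_b$ is now clear
when $\Phi(b)\in U$, and follows for the other $b$ by continuity.
\qed

\begin{lemma}\label{noshort}
If $|ab|\le2R$, then $d(\Phi(a),\Phi(b))=|ab|$.
\end{lemma}

\Pf
Fix $a$, and put $\psi(b)=d(\Phi(a),\Phi(b))$ and $L=\min\{2R,\diam\MK\}$.
Monotonicity in the chart $\Phi\circ\exp_m$ says that for $a,b,b'\in B_m(R)$,
\begin{equation}\label{mono}
|mb'|=|mb|\ \text{ and }\ |ab'|\le|ab|\quad\Longrightarrow\quad\psi(b')\le\psi(b).
\end{equation}
Let $0<\ell<L$. For nearby points $b,b'$ of the sphere $\partial B_a(\ell)$,
apply (\ref{mono}) with $m$ at distance $\ell/2$ from $a$ along the bisector of
the angle $bab'$. This gives $\psi(b)=\psi(b')$. So $\psi$ takes a single value
$g(\ell)$ on this connected sphere. Applying (\ref{mono}) at the midpoint of
$[a,b]$ shows that $g$ is nondecreasing. It is $1$-Lipschitz, and $g(\ell)=\ell$
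for small $\ell$.

Choose $b\in\partial B_a(\ell)$ with $\Phi(b)\in U$, and lift the beginning of a
shortest path from $\Phi(b)$ to $\Phi(a)$. For small $h$ this gives a point $b_h$
with $|bb_h|=h$ and $\psi(b_h)=g(\ell)-h$. Since $|ab_h|\ge\ell-h$, we get
$g(\ell-h)\le g(\ell)-h$. So $g$ has left derivative $1$ everywhere, and
$g(\ell)=\ell$. The case $|ab|=L$ follows by continuity.
\qed

\noindent{\bf Proof of Theorem~\ref{Rigid}:}
Let $Y'$ be a component of $U$, and take $\Phi$ from Lemma~\ref{devmap} for a
point of $Y'$. With each of its points $x\in U$, the image of $\Phi$ contains
$\bar B_x(r_x)$. Any $z\in Y$ lies in $\bar B_x(r_x)$ for all $x\in U$ near $z$,
so the image is closed. Its intersection with $U$ is open, connected, and dense
in the image. Hence the image is $Cl(Y')$.

Let $\Gamma$ be the group of isometries $\gamma$ of $\MK$ with
$\Phi\circ\gamma=\Phi$. If $\gamma\in\Gamma$ moves some point by less than $2R$,
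then by Lemma~\ref{noshort} it fixes all nearby points, and so it is the
identity. Thus $N=\MK/\Gamma$ is a space form, and $\Phi$ descends to a
$1$-Lipschitz map $\iota:N\to Cl(Y')$. By the same lemma $\iota$ preserves
distances up to $2R$, and the geodesics of $N$ of length $L$ minimize. So the
injectivity radius is at least $L>R$. If $\Phi(b)=\Phi(b')\in U$, then the local
map $\Phi^{-1}\circ\Phi$ taking $b$ to $b'$ extends to an isometry of $\MK$,
which lies in $\Gamma$ by unique continuation. So $\iota$ is one-to-one over
$Y'$.

Now let $e$ be an isotropic chart at any point $o$. Choose $\rho\in(0,R)$ with
$\bar B_o(\rho)\setminus\{o\}\subset U$, and a map $\Phi$ whose image contains a
point $\Phi(b)$ of $e(\rho S^{n-1})$. Following the ray of $e$ back from this
point, we find $a\in\MK$ with $|ab|=\rho$ and $\Phi(a)=o$. The compact set
$\Phi(\partial B_a(\rho))$ is open in $\{z:|oz|=\rho\}$, because near
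$\partial B_a(\rho)$ the map $\Phi$ is open and preserves the distance to $a$. So
it contains the connected set $e(\rho S^{n-1})$. A continuous injection of
$S^{n-1}$ into itself is onto, so the two sets coincide. By Lemma~\ref{angles} we
may assume that $e(\rho v)=\Phi(\exp_a\rho v)$ for all $v$.

For $t$ just below $\rho$, the ray $e(tv)$ lifts to a unit speed curve at
distance $t$ from $a$, which must be $\exp_a(tv)$. All but finitely many rays are
geodesics of $U$ for $0<t\le R$, and these agree with $\Phi(\exp_a tv)$
throughout. By continuity $e=\Phi\circ\exp_a$, and Lemma~\ref{noshort} gives
$F=F_K$.
\qed

\section{Observers and Their Regions}\label{regions}

We return to the sequence of Section~\ref{limits}. By Lemma~\ref{limchart} and
Theorem~\ref{Rigid}, $Y$ consists of space forms joined at $W_Y$. In this section
we sort the observers according to the space form which fills most of their sky.

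Only finitely many components meet a given ball of $Y$. Indeed, let
$\rho=\frac12\min\{R,\bar R\}$. Each point of $Y'$ begins a segment of length
$2\rho$ in $Cl(Y')$. The disjoint open $\rho$-balls about the points of $W_Y$
cannot cover this segment, so $Y'$ contains a $\rho$-ball centered on it. A
bounded subset of $Y$ holds only finitely many disjoint $\rho$-balls.

The sets $O(Y')=\{z\in Z:d(z,Y')<d(z,Y\setminus Y')\}$ are disjoint open
neighborhoods of the components. Say that an observer $q\in M_i$ {\em sees} $Y'$
if $\exp_q(Rv/2)\in O(Y')$ for a set of directions $v$ of measure greater than
$1/2$. An observer sees at most one component. By Fatou's lemma, seeing $Y'$ is
an open condition on $q$.

\begin{lemma}\label{sees}
For every bounded sequence of observers $q_i\in M_i$ there are a component $Y'$,
of curvature $K$, and a subsequence along which $q_i$ sees $Y'$, $q_i$ converges
to a point of $Cl(Y')$, and $F_{q_i}\to F_K$ uniformly. Moreover the $q_i$ are
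joined in $M_i\setminus W_i$ to points which converge to a point of $Y'$.
\end{lemma}

\Pf
Take a convergent subsequence and a limit chart $e$ as in Lemma~\ref{limchart}.
By Theorem~\ref{Rigid} its image lies in some $Cl(Y')$ and its function is $F_K$.
We have $e(Rv/2)\in Y'$ for all but finitely many $v$, and so for all $v$ in a
compact set $C$ of measure greater than $5/6$. The clear directions in $C$ have
measure greater than $1/2$, so by (\ref{expconv}) $q_i$ sees $Y'$ for large $i$.
For the last claim, follow a convergent sequence of clear directions in $C$ to
distance $R/2$.
\qed

\noindent{\bf Proof of Theorem~\ref{SeqThm}:}
We already have (\ref{GH1}). Choose $D'\in[D,D+\delta)$, equal to $D$ if
possible, so that no point of $W_Y$ is at distance $D'$ from $y$. Since $Y$ is
geodesic and $Y'$ is open, $\bar B_y(D')\cap Cl(Y')$ is then the closure of
$B_y(D')\cap Y'$.

For large $i$, every observer $q\in B_{p_i}(D')$ sees a component which meets
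$B_y(D')$, and satisfies (\ref{Fclose}) for its curvature. Otherwise a sequence
of exceptions would contradict Lemma~\ref{sees}. Let $M_i'$ consist of those
which see $Y'$. These sets are disjoint and relatively open, so a connected set
of observers in $B_{p_i}(D')$ lies in one of them.

By Lemma~\ref{sees}, every subsequential limit of points of $M_i'$ lies in
$\bar B_y(D')\cap Cl(Y')$. Conversely, if $x_i\to x\in B_y(D')\cap Y'$, then
eventually $x_i\in M_i'$, because $x$ is in the closure of no other component. So
$M_i'$ converges to $B_y(D')\cap Cl(Y')$ in the Hausdorff distance. Only finitely
many $Y'$ are involved, so (\ref{GH2}) holds for all of them when $i$ is large.

Finally, suppose that $q_i,q_i'\in M_i'$ lie in different components of
$M_i\setminus W_i$ for infinitely many $i$. Along a subsequence Lemma~\ref{sees}
joins them to points converging to $z,z'\in Y'$. A path from $z$ to $z'$ in $Y'$
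keeps a positive distance from $W_Y$. Approximate a fine subdivision of it by
points of $M_i$ and join these by shortest paths. By (\ref{away}) the resulting
path misses $W_i$ for large $i$, a contradiction.
\qed

\section{Ricci Curvature}\label{ricci}

In this section we prove Theorem~\ref{RicciThm} by showing that a junction would
carry too much volume. The following lemma needs no curvature assumption. As
before $U=Y\setminus W_Y$.

\begin{lemma}\label{volume}
If $o_i\to o\in Y$ and $r>0$, then
$\vol(U\cap B_o(r))\le\liminf\vol B_{o_i}(r)$.
\end{lemma}

\Pf
Fix $\eta\in(0,1)$. Let $x_i\to x\in U\cap B_o(r)$, let $0<\rho<r_x$, and let
$u_1,\dots,u_n$ be the standard basis of $\RR^n$. Define $\Psi_i:M_i\to\RR^n$ to
have the coordinates $\rho-d(\exp_{x_i}(\rho u_k),\cdot\,)$. These are
$1$-Lipschitz, so the Jacobian of $\Psi_i$ is at most $1$ in absolute value, and
$\Psi_i$ does not increase volume.

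By Lemma~\ref{sees}, $F_{x_i}\to F_K$ uniformly, where $K$ is the curvature at
$x$. So by (\ref{Fq}) and (\ref{away}), $\Psi_i(\exp_{x_i}tv)$ converges
uniformly for $t\le\rho$ to
\[
\big(\rho-F_K(\angle(u_k,v),\rho,t)\big)_{k=1}^n=tv+o(t).
\]
Hence for each small $t$ and all large $i$, the map $\Psi_i\circ\exp_{x_i}$ moves
the points of $\bar B_0(t)$ by at most $\eta t$. By Brouwer's fixed point theorem
the image of this ball contains $\bar B_0((1-\eta)t)$. So for all small $t$,
\[
\liminf\vol\bar B_{x_i}(t)\ge(1-\eta)^n\vol\bar B_0(t)
\ge(1-\eta)^{n+1}\vol\bar B_x(t).
\]
By Vitali's covering theorem, disjoint balls $\bar B_x(t)$ of this kind, with
$t<r-|ox|$, cover almost all of $U\cap B_o(r)$. For large $i$, any finitely many
of them correspond to disjoint balls in $B_{o_i}(r)$. Add their volumes and let
$\eta\to0$.
\qed

\noindent{\bf Proof of Theorem~\ref{RicciThm}:}
Let $V_K(r)$ be the volume of a ball of radius $r$ in $\MK$. By the Bishop-Gromov
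theorem, manifolds with $Ricci\ge(n-1)H$ share a packing function, and their
balls of radius $r$ have volume at most $V_H(r)$. So a sequence of
counterexamples with $\epsilon_i\to0$ falls under Theorem~\ref{SeqThm}. It
suffices to show that its limit $Y$ is isometric to a single one of the space
forms $N$, and that $K\ge H$.

Each $M_i$ has an observer, so $\diam M_i\ge R-\epsilon_i$ and $Y$ is not a
point. Thus $U$ is dense, and every $o\in Y$ lies in some $Cl(Y')$. Let
$a_1,\dots,a_m$ be distinct points of the space forms which map to $o$, and let
$K_1,\dots,K_m$ be the curvatures there. For small $r$ the punctured $r$-balls
about these points map isometrically onto disjoint subsets of $U\cap B_o(r)$. By
Lemma~\ref{volume},
\[
V_{K_1}(r)+\dots+V_{K_m}(r)\le V_H(r).
\]
Letting $r\to0$ gives $m=1$, and the inequality then gives $K_1\ge H$.

The sets $Cl(Y')$ are therefore disjoint. They form a locally finite closed cover
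of the connected space $Y$, so there is only one, and $\iota:N\to Y$ is a
$1$-Lipschitz bijection. A shortest path in $Y$ is cut by $W_Y$ into finitely
many geodesics of $U$. Their lifts to $N$ have the same lengths, and fit together
because $\iota$ is injective. So $\iota$ is an isometry.
\qed

\end{document}
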